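\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usetikzlibrary{fit}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate,1]{label={\bfseries\itshape(\roman*)},itemsep=0.15em}

\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\aga}{\mathtt{a}}
\newcommand{\agb}{\mathtt{b}}
\newcommand{\agi}{\mathtt{i}}
\newcommand{\Ag}{\mathtt{A}}
\newcommand{\Gr}{\mathtt{G}}
\newcommand{\Se}{\mathtt{S}}
\newcommand{\Kn}[1]{\mathrm{K}_{#1}\,}
\newcommand{\Po}[1]{\widehat{\mathrm{K}}_{#1}\,}
\newcommand{\Ka}{\Kn{\aga}}
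\newcommand{\Kb}{\Kn{\agb}}
\newcommand{\Ma}{\Po{\aga}}
\newcommand{\Mb}{\Po{\agb}}
\newcommand{\DG}{\mathrm{D}_{\Gr}\,}
\newcommand{\LA}{\mathcal{L}}
\newcommand{\Lpc}{\LA^{\ast}_{\mathrm{pc}}}
\newcommand{\Lpa}{\LA^{\ast}_{\mathrm{pa}}}
\newcommand{\Fm}{\mathcal{F}}
\newcommand{\Alg}{\mathfrak{B}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\peg}{\mathsf{peg}}
\newcommand{\flag}{\mathsf{flag}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\north}{\mathsf{north}}
\newcommand{\south}{\mathsf{south}}
\newcommand{\east}{\mathsf{east}}
\newcommand{\west}{\mathsf{west}}
\newcommand{\fm}[1]{\mathit{#1}}

\title{(Fully) Arbitrary Communication:\\ Paradox and $\Pi^1_2$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

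\begin{abstract}
Logics of arbitrary communication have a modality that is read as `whatever is communicated'. To avoid circularity, it is made to range only over formulas in which it does not occur. This paper determines what happens when the restriction is lifted. It first shows that the circularity is vicious: the unrestricted truth clause has no solution, neither for the usual language nor for any extension of it whose formulas form a set. This holds for partial communication, for public, group and coalition announcements and for arrow updates, already on S5 models with two agents. Thus, the proper class of formulas used in fully arbitrary public announcement logic is unavoidable, and the ordinal hierarchy of that logic is strict at every level. The paper then turns to languages that are proper classes. Under \emph{every} bisimulation-invariant solution, validity on S5 models is $\Pi^1_2$-hard for the usual languages of arbitrary partial communication and arbitrary public announcements. Hence, no such solution can be axiomatised, even with the infinitary rules that suffice for the restricted modality. The bound is exact: under the ordinal-indexed solution, validity is $\Pi^1_2$-complete.
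\end{abstract}

\noindent\textbf{Keywords:} arbitrary partial communication, arbitrary public announcement, circularity, analytical hierarchy, dynamic epistemic logic

\section{Introduction}\label{sec:intro}

Epistemic logic describes what agents know by listing, for each of them, the situations she cannot rule out \cite{FHMV}. Dynamic epistemic logic adds actions that shorten these lists \cite{DEL}. A \emph{public announcement} of $\chi$ tells everybody that $\chi$ holds \cite{Plaza}. In an act of \emph{partial communication} the information comes from the agents themselves: a group tells everybody what it knows about a topic $\chi$ \cite{VQ,GV}.

Often one wants to know whether \emph{any} message reaches a given goal. Arbitrary public announcement logic (\textit{APAL}; \cite{APAL}) expresses this with a modality that quantifies over announcements. The same step has been taken for announcements by groups \cite{GAL} and coalitions \cite{CAL}, for arrow updates \cite{AAUL} and, by Galimullin and Vel\'azquez-Quesada \cite{GV}, for partial communication (see \cite{TBA} for a survey). Writing $[\chi]$ for the action and $[\ast]$ for the quantifier, the intended meaning is
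\[
  [\ast]\varphi \text{ is true} \quad\text{if and only if}\quad [\chi]\varphi \text{ is true for every formula } \chi .
\]

None of these logics uses that clause. It is circular, since $[\ast]\varphi$ is one of the formulas $\chi$, and so $\chi$ is required to be free of quantifiers. Yet, quantifiers add expressive power \cite{APAL,GV}. The languages can therefore state facts, such as `the secret can still be shared safely', that may be communicated but that `whatever is communicated' does not cover.

A circular clause might still have a solution. The closest earlier work is by van Ditmarsch, van der Hoek and Kuijer \cite{FAPAL}, who found one for announcements. Their \emph{fully arbitrary} public announcement logic (\textit{F-APAL}) satisfies the unrestricted clause, but it has an auxiliary quantifier for every ordinal, so its formulas form a proper class. Three questions remain. Does the clause have a solution in the original language? If not, does some set of auxiliary operators suffice? And can the resulting logic be axiomatised, as the restricted logics of \cite{APAL,BD,GV} can with the help of an infinitary rule?

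The first part of this paper answers the first two questions negatively. After fixing the setting (Section~\ref{sec:background}), it shows (Section~\ref{sec:full}) that the unrestricted clause produces a version of K\"onig's paradox of the least undefinable ordinal \cite{Koenig}. The argument assumes nothing about the auxiliary operators, and it applies to all five logics above. It follows (Section~\ref{sec:ramified}) that the hierarchy of \textit{F-APAL} grows at every ordinal.

The second part answers the third question (Section~\ref{sec:complexity}). If the quantifier is unrestricted and formulas are invariant under bisimulation, then the original language can express well-foundedness, and its validity problem is $\Pi^1_2$-hard. This is a level above anything the usual infinitary systems can derive. For comparison, the lower bound obtained in \cite{GK} for restricted quantifiers together with common knowledge is $\Pi^1_1$. The paper also gives a matching upper bound for the semantics of \textit{F-APAL} and for its analogue for partial communication. Section~\ref{sec:discussion} examines the hypotheses and the origin of the techniques, and Section~\ref{sec:end} lists what remains open.

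\section{Background}\label{sec:background}

Fix a countably infinite set $\mathtt{P}$ of atoms and a finite set $\Ag$ of agents with two distinct members $\aga$ and $\agb$. A \emph{group} is a non-empty subset of $\Ag$.

\subsection{Basic language}

\begin{definition}[Model]
A \emph{model} $M=\langle W,R,V\rangle$ consists of a non-empty set $W$ of worlds, a relation $R_\agi\subseteq W\times W$ for each agent $\agi$, and a valuation $V:\mathtt{P}\to\wp(W)$. For a group $\Gr$, put $R_\Gr:=\bigcap_{\agi\in\Gr}R_\agi$. The model is \emph{epistemic} (or S5) if each $R_\agi$ is an equivalence relation.
\end{definition}

\begin{definition}[Language $\LA$]
The formulas of $\LA$ are built from atoms with $\lnot$, $\land$ and a modality $\DG$ for each group $\Gr$. Atoms and Boolean operators have their usual meaning, and $(M,w)\Vdash\DG\varphi$ iff $(M,u)\Vdash\varphi$ whenever $R_\Gr wu$. Write $\Kn{\agi}$ for $\mathrm{D}_{\{\agi\}}$ and $\Po{\agi}$ for $\lnot\Kn{\agi}\lnot$. The \emph{extension} of a formula in $M$ is the set of worlds at which it is true.
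\end{definition}

\head{Structural equivalence.} In this text, \emph{bisimulation} means collective bisimulation \cite{Roelofsen}: related worlds agree on all atoms, and the back and forth conditions hold for every $R_\Gr$.

\subsection{Partial communication and public announcements}

\begin{definition}[Updates \cite{VQ,BL,GV}]
Take $X\subseteq W$, and write $u\sim_X v$ when both or neither of $u,v$ are in $X$. For a group $\Se$, the models $M_{\Se:X!}$ and $M_{X!}$ are obtained from $M$ by replacing each $R_\agi$ with, respectively,
\[
  R_\agi\cap(R_\Se\cup{\sim_X}) \qquad\text{and}\qquad R_\agi\cap{\sim_X}.
\]
A formula in the place of $X$ stands for its extension in $M$.
\end{definition}

\begin{fact}[cf.\ \cite{GV}]\label{fct:bisim}
Let $Z$ be a bisimulation between $M$ and $M'$ such that $u\in X$ iff $u'\in X'$ for all $(u,u')\in Z$. Then $Z$ is a bisimulation between $M_{\Se:X!}$ and $M'_{\Se:X'!}$, and between $M_{X!}$ and $M'_{X'!}$.
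\end{fact}
\begin{proof}
The new relation for $\Gr$ is $R_{\Gr\cup\Se}\cup(R_\Gr\cap{\sim_X})$ in the first case and $R_\Gr\cap{\sim_X}$ in the second. An edge in $R_{\Gr\cup\Se}$ is matched by one in $R'_{\Gr\cup\Se}$. An edge in $R_\Gr\cap{\sim_X}$ is matched by one in $R'_\Gr$, which lies in $\sim_{X'}$ by hypothesis. The back condition is symmetric.
\end{proof}

\begin{definition}[Languages $\Lpc$ and $\Lpa$]
The language $\Lpc$ adds to $\LA$ the constructors $[\Se{:}\,\chi!]\varphi$ and $[\Se{:}\,\ast!]\varphi$, for each group $\Se$. The language $\Lpa$ adds instead $[\chi!]\varphi$ and $[\ast!]\varphi$. The modalities with $\ast$ are called \emph{quantifiers}. For the others,
\[
\begin{array}{lcl}
 (M,w)\Vdash[\Se{:}\,\chi!]\varphi & \text{iff} & (M_{\Se:\chi!},w)\Vdash\varphi,\\[2pt]
 (M,w)\Vdash[\chi!]\varphi & \text{iff} & (M,w)\Vdash\chi \text{ implies } (M_{\chi!},w)\Vdash\varphi.
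\end{array}
\]
In the \emph{restricted} semantics of \cite{APAL,GV}, the symbol $\ast$ ranges over the formulas $\chi\in\LA$.
\end{definition}

\head{A common notation.} The two settings will be treated together, with $\LA^\ast$ standing for either language. For partial communication, $[\chi]$, $[\ast]$ and $M_\chi$ abbreviate $[\Se{:}\,\chi!]$, $[\Se{:}\,\ast!]$ and $M_{\Se:\chi!}$ with $\Se=\{\aga,\agb\}$, and the edges in $R_{\{\aga,\agb\}}$ are called \emph{protected}. For announcements they abbreviate $[\chi!]$, $[\ast!]$ and $M_{\chi!}$, and no edge is protected. Put $\dia{\ast}:=\lnot[\ast]\lnot$.

In both settings, $M_\chi$ keeps an edge iff it is protected or its ends agree on $\chi$, and the update does not change which edges are protected. If only loops are protected, then every world reachable in $M_\chi$ from a $\chi$-world of $M$ is a $\chi$-world of $M$, and $M_\chi$ is epistemic whenever $M$ is.

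\head{Other conventions for announcements.} Work on \textit{APAL} usually omits distributed knowledge, deletes the worlds where $\chi$ fails, and uses epistemic models only. The results below hold under these conventions too. For the first, read `group' as `singleton' throughout, also in the definition of bisimulation. For the second, deleting worlds and cutting edges leave the same submodel reachable from a $\chi$-world. For the third, announcements keep models epistemic.

\section{Fully arbitrary communication}\label{sec:full}

\subsection{Language and semantics}

An impossibility result has to allow for any device that might solve the circular clause. Hence, the next definition puts no condition on the additional formulas.

\begin{definition}[Interpretation]
An \emph{interpretation} of $\LA^\ast$ is a pair $(\Fm,\Vdash)$. Here $\Fm$ is a class, whose members are called formulas, that contains the atoms and is closed under the constructors of $\LA^\ast$. The relation $\Vdash$ between pointed models and formulas obeys, throughout $\Fm$, the clauses above for atoms, Boolean operators, $\DG$ and updates. The interpretation is \emph{fully arbitrary} if, for all $(M,w)$ and $\varphi$,
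\begin{equation}\tag{$\star$}\label{eq:star}
  (M,w)\Vdash[\ast]\varphi \quad\text{iff}\quad (M,w)\Vdash[\chi]\varphi \text{ for every } \chi\in\Fm ,
\end{equation}
and likewise for the other groups $\Se$ in the case of $\Lpc$. It is \emph{invariant} if bisimilar pointed models agree on all formulas in $\Fm$.
\end{definition}

Statements about proper classes are to be read as schemes over ZFC. Since $M_\chi=M_{\lnot\chi}$, the right-hand side of \eqref{eq:star} says the same in both settings: $(M_\chi,w)\Vdash\varphi$ for every $\chi\in\Fm$ that is true at $(M,w)$. It will be used in this form.

\head{Sorts.} Each construction below uses a finite list of atoms, called \emph{sorts}. A world \emph{has sort} $k$ (it is a $k$-world) if $k$ is the only atom of the list that is true there. Inside formulas, $k$ abbreviates the conjunction of literals that says so. For sorts $k,k'$, put
\[
  \dia{k,\agi,k'}\varphi:=\Mb\bigl(k\land\Po{\agi}(k'\land\varphi)\bigr).
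\]
The list always contains $\row$, $\col$, $\peg$ and $\flag$. Write $\dia{\row}$ for $\dia{\row,\aga,\row}$ and $\dia{\col}$ for $\dia{\col,\aga,\col}$.

\subsection{A paradox}

\begin{definition}[Triangle]
Let $(I,\succ)$ be a non-empty strict linear order. A \emph{triangle} over it is an epistemic model of the following form.
\begin{itemize}[itemsep=0.1em]
\item The worlds are $(m,n,\row)$ and $(m,n,\col)$ for $m\succeq n$, together with $(m,m,\peg)$ and $f_m:=(m,m,\flag)$ for $m\in I$.
\item The $\agb$-classes, called \emph{cells}, collect the worlds with the same pair $(m,n)$.
\item For each $m$, the worlds $(m,n,\row)$ form an $\aga$-class. For each $n$, the worlds $(m,n,\col)$ form an $\aga$-class. All other classes, of $\aga$ and of any further agent, are singletons.
\item The last coordinate of a world is its sort, and worlds of the same sort agree on all atoms.
\end{itemize}
\end{definition}

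Only loops can be protected in a triangle. The cell $(m,n)$ links the cells $(m,m)$ and $(n,n)$, as the picture shows.

\begin{center}
\begin{tikzpicture}[wd/.style={draw,rounded corners,fill=gray!15,minimum width=9mm,minimum height=5mm,font=\footnotesize},cl/.style={draw,dashed,rounded corners,inner sep=4pt}]
\node[wd] (a1) at (0,0) {$\col$};   \node[wd] (a2) at (1.1,0) {$\row$};
\node[wd] (a3) at (0,0.7) {$\peg$}; \node[wd] (a4) at (1.1,0.7) {$\flag$};
\node[wd] (b1) at (3.5,0) {$\row$}; \node[wd] (b2) at (4.6,0) {$\col$};
\node[wd] (c1) at (7,0) {$\col$};   \node[wd] (c2) at (8.1,0) {$\row$};
\node[wd] (c3) at (7,0.7) {$\peg$}; \node[wd] (c4) at (8.1,0.7) {$\flag$};
\node[cl,fit=(a1)(a4),label=below:{\footnotesize$(m,m)$}] {};
\node[cl,fit=(b1)(b2),label=below:{\footnotesize$(m,n)$}] {};
\node[cl,fit=(c1)(c4),label=below:{\footnotesize$(n,n)$}] {};
\draw[thick] (a2) -- node[above]{\footnotesize$\aga$} (b1);
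\draw[thick] (b2) -- node[above]{\footnotesize$\aga$} (c1);
\end{tikzpicture}
\end{center}

Say that $m$ is \emph{separated} from $n$ if some $\chi\in\Fm$ is true at $f_m$ and false at $f_n$. An unrestricted quantifier can express this: it says that an update can detach the second flag from its peg while leaving the first in place. Define
\begin{align*}
 \fm{test} &:= \dia{\row}\Mb(\peg\land\Mb\flag)\;\land\;\dia{\col}\Mb(\peg\land\lnot\Mb\flag),\\
 \fm{sep} &:= \dia{\ast}\fm{test}.
\end{align*}

\begin{lemma}\label{lem:triangle}
Take an interpretation and a triangle $M$ over $(I,\succ)$. Suppose \eqref{eq:star} holds for $\varphi=\lnot\fm{test}$ at all worlds of $M$.
\begin{enumerate}
\item For $m\succ n$, the formula $\fm{sep}$ is true at a world of the cell $(m,n)$ iff $m$ is separated from $n$.
\item If $I$ is well-ordered, then $m$ is separated from $n$ whenever $m\succ n$.
\item If the interpretation is invariant and $I$ has no greatest element, then the converse of (ii) holds too.
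\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} Let $u$ be in the cell $(m,n)$. Suppose $\chi$ is true at $u$ and $(M_\chi,u)\Vdash\fm{test}$. The path described by the first conjunct can only end in $f_m$, so $\chi$ is true at $f_m$. The path described by the second conjunct ends in $(n,n,\peg)$. This is a $\chi$-world that has lost its edge to $f_n$, so $\chi$ is false at $f_n$. Conversely, if $\chi$ is true at $f_m$ and false at $f_n$, then the update with $\flag\to\chi$ makes $\fm{test}$ true at $u$.

\textit{(ii)} Consider the formula
\[
  \fm{apart}:=\Kb\bigl(\row\to\Ka(\Mb\peg\lor\fm{sep})\bigr).
\]
By (i), it is true at $f_m$ iff $m$ is separated from every $n\prec m$. Suppose it is false at some $f_m$, and take the least such $m$. Then $\lnot\fm{apart}$ is true at $f_m$ and false at $f_n$ for every $n\prec m$. So this very formula separates $m$ from every $n\prec m$, and $\fm{apart}$ is true at $f_m$: a contradiction.

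\textit{(iii)} Suppose $I$ is not well-ordered, and let $J$ be the set of elements that start an infinite descending chain. It is non-empty and upward closed, and it has neither a least nor a greatest element. Write $m\approx m'$ if $m=m'$ or both are in $J$. Relate the worlds $(m,n,k)$ and $(m',n',k)$ when
\[
  m\approx m', \qquad n\approx n', \qquad\text{and}\qquad m=n \text{ iff } m'=n'.
\]
This is a bisimulation. Related worlds agree on atoms, and their cells contain the same sorts. Thus, the only cases to check are those of $\aga$-steps in two different rows or in two different columns.

For rows $m,m'\in J$, match the cell $(m,m)$ with $(m',m')$. Match $(m,n)$ with $(m',n)$ if $n\notin J$, and with any $(m',n')$ such that $m'\succ n'\in J$ if $m\succ n\in J$. For columns $n,n'\in J$, match $(n,n)$ with $(n',n')$, and match $(m,n)$ for $m\succ n$ with any $(m',n')$ such that $m'\succ n'$.

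Now take $m\succ n$ in $J$. The worlds $f_m$ and $f_n$ are bisimilar, so $m$ is not separated from $n$.
\end{proof}

\begin{theorem}[No set of formulas suffices]\label{thm:paradox}
Let $(\Fm,\Vdash)$ be an interpretation of $\Lpc$ or of $\Lpa$ in which $\Fm$ is a set. Then \eqref{eq:star} fails for $\varphi=\lnot\fm{test}$ in some epistemic model. In particular, no fully arbitrary interpretation has $\Fm=\LA^\ast$.
\end{theorem}
\begin{proof}
Take a triangle over an ordinal $\kappa$ of cardinality greater than $2^{|\Fm|}$. If \eqref{eq:star} held there for $\lnot\fm{test}$, then, by Lemma~\ref{lem:triangle}(ii), the map sending $m$ to the set of formulas true at $f_m$ would be an injection of $\kappa$ into $\wp(\Fm)$.
\end{proof}

\subsection{Other forms of communication}

The quantifier $\dia{\Gr}$ of group announcement logic ranges over announcements of the form $\bigwedge_{\agi\in\Gr}\Kn{\agi}\chi_\agi$ \cite{GAL}. The quantifier of coalition announcement logic \cite{CAL} coincides with it for $\Gr=\Ag$. The quantifier of arbitrary arrow update logic \cite{AAUL} ranges over finite sets of triples $(\chi,\agi,\chi')$; such a set keeps an $\agi$-edge from $u$ to $v$ iff it contains a triple $(\chi,\agi,\chi')$ with $\chi$ true at $u$ and $\chi'$ true at $v$. Interpretations of these languages are defined as before. They are fully arbitrary if the formulas $\chi_\agi$, $\chi$ and $\chi'$ range over all of $\Fm$.

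\begin{theorem}
The languages of group announcements, coalition announcements and arbitrary arrow updates have no fully arbitrary interpretation in which $\Fm$ is a set.
\end{theorem}
\begin{proof}
The proofs of Lemma~\ref{lem:triangle}(ii) and Theorem~\ref{thm:paradox} use the quantifier only through Lemma~\ref{lem:triangle}(i), so it is enough to check that item.

For groups and coalitions, put $\fm{sep}:=\dia{\Ag}\fm{test}$. A group announcement is an announcement, which gives one direction. For the other, each flag is alone in its $\aga$-class, so $\flag\to\chi$ and $\Ka(\flag\to\chi)$ have the same extension. The remaining agents take $\chi_\agi:=\top$.

For arrow updates, suppose an update makes $\fm{test}$ true in the cell $(m,n)$. Some triple $(\chi,\agb,\chi')$ keeps the edge from $(m,m,\peg)$ to $f_m$, and none keeps the edge from $(n,n,\peg)$ to $f_n$. So $\chi'\land\Mb(\peg\land\chi)$ separates $m$ from $n$. Conversely, if $\chi$ separates them, use the triples $(\top,\agi,\flag\to\chi)$ for $\agi\in\Ag$.
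\end{proof}

\section{Ramified communication}\label{sec:ramified}

Fully arbitrary interpretations do exist once $\Fm$ may be a proper class. The construction below divides formulas into levels, as in Russell's ramified theory of types \cite{Russell}. For announcements it gives \textit{F-APAL}, and both the construction and the fact that it is fully arbitrary are due to \cite{FAPAL}. A proof is included because it also covers partial communication, and because Lemma~\ref{lem:close} is needed for the upper bound.

\begin{definition}[Ramified interpretation]
Add to $\LA^\ast$ a copy of each quantifier with index $\alpha$, for every ordinal $\alpha$. Let $\Fm_\infty$ be the resulting class of formulas, and let $\Fm_\alpha$ be the set of those in which every quantifier has an index below $\alpha$. In a quantifier with index $\alpha$, the symbol $\ast$ ranges over $\Fm_\alpha$. In a quantifier without index, it ranges over $\bigcup_\alpha\Fm_\alpha$.
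\end{definition}

The \emph{rank} of a formula is the least $\alpha$ such that the formula is in $\Fm_\alpha$, or $\infty$ if there is none. A quantifier ranges over formulas of lower rank than any formula containing it. Thus, truth is defined by recursion on rank and, within a rank, on length. Inductions on formulas will follow this order.

\begin{definition}[Closing ordinal]
A \emph{$\gamma$-descendant} of $M$ is a model obtained from $M$ by zero or more updates with formulas in $\Fm_{\gamma+1}$. The ordinal $\gamma$ \emph{closes} $M$ if, in each $\gamma$-descendant, every formula in $\Fm_{\gamma+1}$ has the extension of some formula in $\Fm_\gamma$. For $\psi\in\Fm_\infty$, the formula $\psi^\gamma\in\Fm_{\gamma+1}$ is obtained by giving the index $\gamma$ to all quantifiers whose index is larger or missing.
\end{definition}

\begin{lemma}\label{lem:close}
Every model is closed by some ordinal. If $\gamma$ closes $M$, then $\psi$ and $\psi^\gamma$ have the same extension in every $\gamma$-descendant of $M$.
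\end{lemma}
\begin{proof}
Consider the pairs $(N,X)$ in which $N$ has the domain and valuation of $M$ and $X$ is the extension in $N$ of a formula in $\Fm_\alpha$. They form a subset of a fixed set, and this subset can only grow with $\alpha$. So it is the same for $\gamma$ and $\gamma+1$, for some $\gamma$, and this $\gamma$ closes $M$.

The second claim is proved by induction on $\psi$, for all $\gamma$-descendants $N$ at once. If $\psi$ starts with an update with $\chi$, then $\chi$ and $\chi^\gamma$ produce the same model from $N$, and this is again a $\gamma$-descendant. A quantifier with index at most $\gamma$ is left unchanged, and it leads to $\gamma$-descendants. For any other quantifier, each $\chi$ in its range has the extension in $N$ of $\chi^\gamma$, and hence that of a formula in $\Fm_\gamma$. As the range includes $\Fm_\gamma$, the quantifier produces the same models from $N$ as its copy with index $\gamma$. The remaining cases are immediate.
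\end{proof}

\begin{proposition}\label{pro:ramified}
The ramified interpretation is fully arbitrary and invariant.
\end{proposition}
\begin{proof}
If $\gamma$ closes $M$, each $\chi\in\Fm_\infty$ has the same extension in $M$ as $\chi^\gamma$, which is in the range of the quantifier without index. This gives \eqref{eq:star}. Invariance follows by induction on formulas, with Fact~\ref{fct:bisim} taking care of updates and quantifiers.
\end{proof}

\head{Expressivity.} On each single model, the hierarchy stops. Theorem~\ref{thm:paradox} shows that no level works for all models.

\begin{theorem}[The hierarchy is strict]
For every ordinal $\alpha$, the formula $[\ast]_\alpha\lnot\fm{test}\land\lnot[\ast]_{\alpha+1}\lnot\fm{test}$ has an epistemic model. Hence, $\Fm_{\alpha+1}$ is strictly more expressive than $\Fm_\alpha$ on epistemic models.
\end{theorem}
\begin{proof}
The set $\Fm_{\alpha+1}$ is an interpretation of $\LA^\ast$ when the quantifiers with index $\alpha$ are taken as those of $\LA^\ast$. By Theorem~\ref{thm:paradox}, \eqref{eq:star} fails for $\lnot\fm{test}$ at some epistemic $(M,w)$. Its right-to-left direction holds, since $\Fm_\alpha\subseteq\Fm_{\alpha+1}$. So $[\ast]_\alpha\lnot\fm{test}$ is true at $w$, while $[\chi]\lnot\fm{test}$ is false for some $\chi\in\Fm_{\alpha+1}$. No formula in $\Fm_\alpha$ has the extension of this $\chi$ in $M$.
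\end{proof}

\section{Complexity of validity}\label{sec:complexity}

Even when $\Fm$ is a proper class, the valid formulas \emph{of $\LA^\ast$} form a countable set, and one might hope to axiomatise it. Here is the main result on this set. Hardness refers to computable many-one reductions.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Under every fully arbitrary and invariant interpretation of $\Lpc$, validity of $\Lpc$-formulas is $\Pi^1_2$-hard on any class of models that includes the epistemic ones.
\item Under every fully arbitrary and invariant interpretation of $\Lpa$, validity of $\Lpa$-formulas on epistemic models is $\Pi^1_2$-hard.
\item Under the ramified interpretation, validity is $\Pi^1_2$-complete for $\Lpc$ on all models, for $\Lpc$ on epistemic models, and for $\Lpa$ on epistemic models.
\end{enumerate}
\end{theorem}

\head{Axiom systems.} Call a proof system an \emph{$\omega$-system} if its axioms and rule instances can be computably listed, each instance having a conclusion and a computably listed, possibly infinite, set of premises. Ordinary finitary systems are of this kind, and so are the complete systems for the restricted semantics in \cite{APAL,BD,GV}.

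\begin{corollary}
In the situations of Theorem~\ref{thm:main}(i) and (ii), no $\omega$-system derives exactly the valid formulas of $\LA^\ast$.
\end{corollary}
\begin{proof}
A formula is derivable iff it belongs to every set that contains the axioms and is closed under the rules. This is a $\Pi^1_1$ condition, and no $\Pi^1_2$-hard set is $\Pi^1_1$.
\end{proof}

The upper bound in Theorem~\ref{thm:main}(iii) is proved in the appendix. The rest of this section proves (i) and (ii), from which the lower bound in (iii) follows by Proposition~\ref{pro:ramified}. Fix a fully arbitrary and invariant interpretation $(\Fm,\Vdash)$.

Lemma~\ref{lem:triangle} already provides a test for well-foundedness. The difficulty is that it works only on triangles: in another model, two flags might be separated by an atom that the formula does not mention, or by a distant part of the model. So the reduction first describes a grid in which a linear order is computed, then excludes these other sources of separation, and finally cuts the grid down to a triangle.

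\subsection{A tiling problem}

\begin{definition}[Good tiling]
A \emph{tile system} consists of a finite set $T$, a tile $o\in T$, relations $C_h,C_v\subseteq T\times T$ and subsets $T_\row,T_\col,T_{\fm{diag}},T_{\fm{mark}},T_1,T_2$ of $T$. A \emph{tiling} is a map $\tau:\Int^2\to T$ such that $\tau(0,0)=o$ and, for all $m,n$,
\[
  (\tau(m,n),\tau(m,n+1))\in C_h, \qquad (\tau(m,n),\tau(m+1,n))\in C_v .
\]
The system is \emph{normal} if $T_{\fm{mark}}\cap T_{\fm{diag}}=\varnothing$ and, in every tiling, $\tau(m,n)$ belongs to $T_\row$ iff $m=0$, to $T_\col$ iff $n=0$, and to $T_{\fm{diag}}$ iff $m=n$.

Write $m\succ_\tau n$ if $\tau(m,n)\in T_{\fm{mark}}$. A pair $(n,n')$ is an \emph{output} of $\tau$ if $\tau(m,n)\in T_1$ and $\tau(m,n')\in T_2$ for some $m$. The tiling is \emph{good} if $\succ_\tau$ is a strict linear order of $\Int$ that contains all outputs, has no greatest element and has no infinite descending chain.
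\end{definition}

In a tiling of a normal system, $o$ occurs only at $(0,0)$. The next lemma combines standard facts; its proof is in the appendix.

\begin{lemma}\label{lem:tiling}
For every $\Sigma^1_2$ set $B\subseteq\Nat$, one can compute from $e\in\Nat$ a normal tile system that has a good tiling iff $e\in B$.
\end{lemma}

Fix a normal tile system. It is enough to compute a formula $\Theta\in\LA^\ast$ with two properties. If there is a good tiling, then $\Theta$ has an epistemic model (Proposition~\ref{pro:there}). If $\Theta$ has a model, assumed epistemic in the case of $\Lpa$, then there is a good tiling (Proposition~\ref{pro:back}).

\subsection{The formula}

The sorts are now the tiles and nine \emph{ports}: $\hub$, $\row$, $\col$, $\peg$, $\flag$ and the four \emph{directions} $\north$, $\south$, $\east$, $\west$. If $k$ is a direction, $\bar k$ is the opposite direction; otherwise, $\bar k:=k$. Put $\dia{k}:=\dia{k,\aga,\bar k}$, and let $\fm{any}$ be the disjunction of all sorts. For a tile $t$, put $\hat t:=\Mb t$; for $X\subseteq T$, put $\widehat X:=\bigvee_{t\in X}\hat t$. Write $\fm{diag}$ and $\fm{mark}$ for $\widehat T_{\fm{diag}}$ and $\widehat T_{\fm{mark}}$.

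\begin{definition}[Model of a tiling]
For a tiling $\tau$, the epistemic model $M(\tau)$ has a world $(m,n,k)$ for all $m,n\in\Int$ and each $k$ that is a port or is $\tau(m,n)$. The only atom true there is $k$. The $\agb$-classes are the cells $(m,n)$. The $\aga$-classes are: the set of all hubs; for each $m$, the set of all $(m,n,\row)$; for each $n$, the set of all $(m,n,\col)$; the pairs
\[
 \{(m,n,\north),(m+1,n,\south)\} \quad\text{and}\quad \{(m,n,\east),(m,n+1,\west)\};
\]
and singletons for the remaining worlds. Finally, add to each $\aga$-class one \emph{blank} world, which satisfies no atom and is alone in its $\agb$-class. All other agents have the identity relation.
\end{definition}

Only loops can be protected in $M(\tau)$. The modalities $\dia{k}$ move between cells in the way their names suggest.

\head{Local conditions.} Let $\fm{loc}$ be the conjunction of the following, for all sorts $k$ and all groups $\Gr$ other than $\{\aga\}$ and $\{\agb\}$.
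\begin{itemize}[itemsep=0.1em,leftmargin=3em]
\item[(L1)] $\Kb\fm{any}$; \ $\Ma\lnot\fm{any}$; \ $\Mb k$, if $k$ is a port; \ exactly one of the formulas $\hat t$ holds.
\item[(L2)] $k\to\bigl(\Ma k\land\Ma\bar k\land\Ka(\fm{any}\to(k\lor\bar k))\bigr)$.
\item[(L3)] $k\to(\DG k\land\lnot\DG\bot)$.
\end{itemize}
By (L3), \emph{a protected edge leaving a $k$-world that satisfies $\fm{loc}$ ends in a $k$-world}. This will be used without further mention.

For partial communication, $R_\agb$ is not assumed to be an equivalence relation, so it has to be made to behave like one. With $y:=\Ma\lnot\fm{any}$, put
\[
 \fm{eq}:=[\{\agb\}{:}\,\ast!]\bigl((y\to\Mb y)\land(\Mb\Mb y\to\Mb y)\land(\Mb y\to\Kb\Mb y)\bigr).
\]
For announcements, put $\fm{eq}:=\top$.

\head{Schemes.} A \emph{scheme} $\sigma(x)$ is built from a variable $x$ and $\top$ with Boolean operators and modalities of the form $\Po{\agi}(k\land\cdot\,)$, for $k$ a sort. Table~\ref{tbl:schemes} lists the schemes to be used, with
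\begin{align*}
 \dia{\downarrow}\varphi&:=\dia{\row}(\fm{mark}\land\dia{\col}(\fm{diag}\land\varphi)), &
 \dia{\uparrow}\varphi&:=\dia{\col}(\fm{mark}\land\dia{\row}(\fm{diag}\land\varphi)).
\end{align*}
In $M(\tau)$, these two modalities lead from the cell $(m,m)$ to the cells $(n,n)$ with $m\succ_\tau n$ and with $n\succ_\tau m$, respectively.

\begin{table}[ht]
\caption{The schemes.}\label{tbl:schemes}
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lll@{}}
\toprule
(C1) & $\bigl(x\lor\Ma(\hub\land\dia{k,\agi,k'}x)\bigr)\to\Ma(\hub\land x)$ & $\agi\neq\agb$, \ $k'\in\{k,\bar k\}$\\
(C2) & $\dia{k,\agi,k}x\to x$ & $\agi\neq\agb$; if $\agi=\aga$, then $k\notin\{\hub,\row,\col\}$\\
(C3) & $\dia{k}\dia{\bar k}x\leftrightarrow x$ & $k$ a direction\\
     & $\dia{\south}\dia{\west}x\leftrightarrow\dia{\west}\dia{\south}x$ & \\
(C4) & $\Ma(\hub\land\hat o\land x)\to\Ka(\hub\to(\hat o\to x))$ & \\
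(C5) & $\lnot(\dia{\west}\hat t_1\land\hat t_2)$ & $(t_1,t_2)\notin C_h$\\
     & $\lnot(\dia{\south}\hat t_1\land\hat t_2)$ & $(t_1,t_2)\notin C_v$\\
(C6) & $\dia{l}\dia{k}x\leftrightarrow\dia{k}\dia{l}x$, \quad $\dia{l}\dia{k'}x\leftrightarrow\dia{l}x$ & $(l,k,k')=(\row,\south,\west)$\\
     & $\dia{l}\hat o\leftrightarrow\widehat T_l$, \quad $\dia{l}x\to\Kb(l\to\Ma(l\land x))$ & or $(l,k,k')=(\col,\west,\south)$\\
(C7) & \multicolumn{2}{l}{$\fm{diag}\to\bigl(\dia{\uparrow}\top\land(\dia{\downarrow}\dia{\downarrow}x\to\dia{\downarrow}x)\bigr)$}\\
     & \multicolumn{2}{l}{$\bigl(\fm{diag}\land\dia{\row}\dia{\col}(\fm{diag}\land x)\bigr)\to(x\lor\dia{\downarrow}x\lor\dia{\uparrow}x)$}\\
     & \multicolumn{2}{l}{$\bigl(\fm{diag}\land\dia{\col}(\widehat T_1\land\dia{\row}(\widehat T_2\land\dia{\col}(\fm{diag}\land x)))\bigr)\to\dia{\downarrow}x$}\\
\bottomrule
\end{tabular}
\end{table}

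None of these schemes uses both $\peg$ and $\flag$ in its modalities. Given one of them, $\sigma$, choose $f\in\{\peg,\flag\}$ that it does not use. An update can then assign a value to $x$ by detaching some $f$-worlds from their cells. Define
\begin{align*}
 \fm{intact}_f&:=\Ka\Bigl(\hub\to\bigl(\widehat T\land\bigwedge_{k\neq f\text{ a port}}\Mb k\;\land\bigwedge_{k\text{ a direction}}\dia{k}\Mb\hub\bigr)\Bigr),\\
 \fm{all}(\sigma)&:=[\ast]\bigl(\fm{intact}_f\to\sigma(\Mb f)\bigr).
\end{align*}

\head{Three tests.} The last ingredients remove part of the model and then ask what can still be told apart. For each port $k\neq\hub$, define
\begin{align*}
 \rho_k&:=(\hub\land\Mb k)\lor(k\land\Mb\hub),\\
 \rho_{\fm{grid}}&:=\north\lor\south\lor\east\lor\west\lor\flag\lor o,\\
 \rho_{\fm{tri}}&:=\bigl((\row\lor\col)\land(\fm{mark}\lor\fm{diag})\bigr)\lor\bigl((\peg\lor\flag)\land\fm{diag}\bigr),\\[4pt]
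 \fm{same}_k&:=[\ast][\rho_k][\ast]\bigl(\Mb k\to\Ka(\hub\to\Mb k)\bigr),\\
 \fm{fin}&:=[\rho_{\fm{grid}}]\dia{\ast}\bigl(\Mb\flag\land\Ma(\south\land\lnot\Mb\flag)\bigr),\\
 \fm{wf}&:=[\rho_{\fm{tri}}]\fm{sep}.
\end{align*}
The first test will force all $k$-worlds to agree on all atoms, the second will put each cell at a finite distance from the origin, and the third will make the order well-founded.

Finally, write $\mathrm{E}\varphi$ for $\bigwedge_{\agi\in\Ag}\Kn{\agi}\varphi$. With $\sigma$ ranging over Table~\ref{tbl:schemes} and $k$ over the ports other than $\hub$, put
\begin{align*}
 \Theta_0&:=\fm{loc}\land\fm{eq}\land\Bigl(\hub\to\bigwedge_\sigma\fm{all}(\sigma)\land\bigwedge_k\fm{same}_k\Bigr)\land(\north\to\fm{fin})\land((\row\land\fm{mark})\to\fm{wf}),\\
 \Theta&:=\hub\land\hat o\land\bigwedge_{0\leq j\leq5}\mathrm{E}^j(\fm{any}\to\Theta_0).
\end{align*}

\subsection{From tilings to models}

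\begin{proposition}\label{pro:there}
If $\tau$ is good, then $\Theta$ is true in $M(\tau)$ at $(0,0,\hub)$.
\end{proposition}
\begin{proof}
It is enough to show that $\Theta_0$ holds at every world that is not blank. For $\fm{loc}$, this is read off the definition. For $\fm{eq}$, communication by $\{\agb\}$ leaves the equivalence relation $R_\agb$ unchanged.

\head{Schemes.} Each scheme $\sigma$ is true at every hub when $x$ denotes any union of cells. For (C1)--(C6), this is immediate from the definition of $M(\tau)$ and normality. The schemes (C7) hold because $\succ_\tau$ has no greatest element, is transitive, is total and contains the outputs.

Now let $\chi$ be true at a hub $u$, and suppose $\fm{intact}_f$ is true at $(M(\tau)_\chi,u)$. All hubs satisfying $\chi$ are still $\aga$-successors of $u$. So, whenever the hub of a cell satisfies $\chi$, so do all worlds of that cell of sort other than $f$, and so do the hubs of the four adjacent cells. Since the grid is connected, all worlds that have a sort other than $f$ satisfy $\chi$. Hence, the update does not affect the modalities of $\sigma$. At these worlds, $\Mb f$ now defines the union of the cells whose $f$-world satisfied $\chi$. Thus, $\sigma(\Mb f)$ is true at $(M(\tau)_\chi,u)$, as $\fm{all}(\sigma)$ requires.

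\head{The test $\fm{same}_k$.} Let $u$ be a hub, and let $N$ be the result of any first update. If $\rho_k$ is false at $(N,u)$, then $\Mb k$ is false there and stays false, so there is nothing to prove. Otherwise, consider the part of $N_{\rho_k}$ that is reachable from $u$. It consists of hubs and $k$-worlds. Each of them has $\agb$-successors of both sorts. For every other group, each has successors, all of its own sort. So having the same sort is a bisimulation on this part. By invariance, a formula that is true at $u$ is true at all hubs of this part, and at all or none of its $k$-worlds. After the update with such a formula, all or none of these hubs satisfy $\Mb k$.

\head{The test $\fm{fin}$.} Take the world $(m,n,\north)$ and the formula $\nu:=\dia{\south}^m\dia{\west}^n\hat o$, where a negative power stands for the opposite direction. In $M(\tau)_{\rho_{\fm{grid}}}$, the only flag satisfying $\nu$ is that of the cell $(m,n)$. So $\flag\to\nu$ is a witness for $\dia{\ast}$.

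\head{The test $\fm{wf}$.} After the update with $\rho_{\fm{tri}}$, the worlds that satisfied this formula form a triangle over $(\Int,\succ_\tau)$, with no edges to other worlds. Apply invariance and Lemma~\ref{lem:triangle}(i) and (ii).
\end{proof}

\subsection{From models to tilings}

In this subsection, $M$ is any model in the case of $\Lpc$, and any epistemic model in the case of $\Lpa$. A \emph{sorted path} is a path in $\bigcup_\agi R_\agi$ all of whose worlds have a sort. A world is \emph{regular} if it has a sort, satisfies $\fm{loc}$ and, for every $\theta\in\Fm$, satisfies
\[
 \text{(T)}\ \ \theta\to\Mb\theta,\qquad \text{(4)}\ \ \Mb\Mb\theta\to\Mb\theta,\qquad \text{(5)}\ \ \Mb\theta\to\Kb\Mb\theta .
\]

\begin{lemma}\label{lem:read}
\leavevmode
\begin{enumerate}
\item Suppose $u$ has a sort and satisfies $\fm{eq}$, and $\fm{loc}$ holds at all worlds at most two $\agb$-steps from $u$. Then $u$ is regular.
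\item Let $\sigma$ be a scheme from Table~\ref{tbl:schemes} of modal depth $d$, and let $u$ be a hub satisfying $\fm{all}(\sigma)$. Suppose all worlds on sorted paths of length at most $\max(3,d)$ from $u$ are regular. Then $u$ satisfies $\sigma(\Mb\theta)$ for every $\theta\in\Fm$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} This is clear if $M$ is epistemic. For partial communication, let $\{\agb\}$ communicate on the topic $\fm{any}\to\theta$. This leaves $R_\agb$ unchanged. Let $v$ be at most two $\agb$-steps from $u$. By (L1), $v$ has a sort, it has $\aga$-successors without a sort, and none of them is a $\agb$-successor. These successors satisfy the topic, so the edges to them survive iff $v$ satisfies $\theta$. Thus, $y$ is true at $v$ after the update iff $\theta$ was true before, and $\fm{eq}$ yields the three laws.

\textit{(ii)} Update with $f\to\Mb\theta$. This formula is true at all worlds that are not $f$-worlds, so the modalities of $\sigma$ and of $\fm{intact}_f$ are not affected. In particular $\fm{intact}_f$, which is true at $u$ by (L1) and (L2), stays true. Hence, $\sigma(\Mb f)$ is true at $u$ after the update. At a regular world of sort other than $f$, the formula $\Mb f$ is true after the update iff $\Mb(f\land\Mb\theta)$ was true before. By (4), (5) and (L1), the latter is equivalent to $\Mb\theta$.
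\end{proof}

\begin{proposition}\label{pro:back}
If $(M,w)\Vdash\Theta$, then the tile system has a good tiling.
\end{proposition}
\begin{proof}
Call a world \emph{inner} if a sorted path leads to it from $w$. Let $H$ be the set of hubs that are $\aga$-successors of $w$, and put
\[
  \Lambda:=\{\varphi\in\Fm\mid \Kb\varphi \text{ is true at every world in } H\}.
\]

\head{Step 1: the formulas in $\Lambda$ are true at all inner worlds.} By $\Theta$ and Lemma~\ref{lem:read}(i), the worlds on sorted paths of length at most $3$ from $w$ are regular. Take $\varphi\in\Lambda$. By Lemma~\ref{lem:read}(ii), (C1) holds at $w$ for $x=\Mb\lnot\varphi$. Its consequent is false, so both disjuncts of its antecedent are false.

From the first disjunct and (T), $\varphi$ is true at $w$. Moreover, $\Kn{\agi}(\fm{any}\to\varphi)\in\Lambda$ for every agent $\agi$. For $\agi=\agb$, this follows from (4). For $\agi\neq\agb$, suppose $u\in H$, $R_\agb uv$ and $R_\agi vv'$, where $v'$ has a sort $k'$ and falsifies $\varphi$. By $\fm{loc}$, the world $v$ has a sort $k$ with $k'\in\{k,\bar k\}$. By (T), $\Mb\lnot\varphi$ is true at $v'$. This makes the second disjunct true, a contradiction. The claim now follows by induction on the length of sorted paths.

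Since $\fm{any}\to\Theta_0$ is in $\Lambda$, all inner worlds satisfy $\Theta_0$. By Lemma~\ref{lem:read}, they are all regular, and every instance $\sigma(\Mb\theta)$ holds at every inner hub.

\head{Step 2: names and a tiling.} Call $\theta\in\Fm$ a \emph{cell formula} if each inner world agrees on $\theta$ with all its $\agb$-successors. By (4) and (5), every formula $\Mb\theta$ is a cell formula. By (T), every cell formula $\theta$ is equivalent to $\Mb\theta$ on inner worlds. Identify cell formulas with the sets of inner worlds they define. These sets form a Boolean algebra $\Alg$, on which the modalities $\dia{k,\agi,k'}$ act as monotone maps. For $x\in\Alg$, the instances of (C2), (C3), (C5), (C6) and (C7) are cell formulas. They hold at all inner hubs and so, by (L1), at all inner worlds.

The set $\hat o$ contains $w$. For any cell formula $\theta$, (C4) at $w$ shows that $\hat o\to\theta$ or $\hat o\to\lnot\theta$ holds throughout $H$, and so belongs to $\Lambda$. By Step~1, $\hat o$ is a minimal non-empty element of $\Alg$. By (C3), $\dia{\south}$ and $\dia{\west}$ are commuting automorphisms of $\Alg$, with inverses $\dia{\north}$ and $\dia{\east}$. Hence, all the sets
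\[
  \nu_{m,n}:=\dia{\south}^m\dia{\west}^n\hat o \qquad (m,n\in\Int)
\]
are minimal non-empty elements of $\Alg$. By (L1), there is exactly one tile $t$ with $\nu_{m,n}\subseteq\hat t$; call it $\tau(m,n)$. Since $\nu_{m,n+1}=\dia{\west}\nu_{m,n}$ and $\nu_{m+1,n}=\dia{\south}\nu_{m,n}$, (C5) shows that $\tau$ is a tiling.

If $\nu_{m,n}=\nu_{m',n'}$, then $\nu_{m-m',n-n'}=\hat o$, so $(m,n)=(m',n')$ by normality. Thus, the sets $\nu_{m,n}$ are pairwise disjoint. The worlds in $\nu_{m,n}$ are said to have the \emph{name} $(m,n)$.

\head{Step 3: for each port $k\neq\hub$, all inner $k$-worlds agree on all atoms.} Some $u\in H$ falsifies $\hat o$, as otherwise $\hat o\in\Lambda$, whereas $\nu_{1,0}$ is non-empty and disjoint from $\hat o$. Take any such $u$ and any literal $\ell$. It is impossible that $\Mb(k\land\ell)$ holds at $w$ while $\Mb(k\land\lnot\ell)$ holds at $u$. To see this, assume both and perform three updates.
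\begin{itemize}[itemsep=0.1em]
\item First, update with $k\to(\ell\leftrightarrow\hat o)$, which is true at all hubs. Both $w$ and $u$ keep $\agb$-successors of sort $k$. Those of $w$ satisfy $\ell$, those of $u$ satisfy $\lnot\ell$, and all of them keep their edges to hubs.
\item So $w$, $u$ and these successors now satisfy $\rho_k$, and the update with $\rho_k$ keeps the edges between them.
\item Finally, update with $k\to\ell$. Then $w$ still has a $\agb$-successor of sort $k$, and $u$ has none.
\end{itemize}
The $\aga$-edge from $w$ to $u$ survives all three updates, which contradicts $\fm{same}_k$ at $w$.

Now fix an atom $p$. By the above and (L1), there is $\ell\in\{p,\lnot p\}$ such that $\Kb(k\to\ell)$ holds at $w$ and at all worlds of $H$ outside $\hat o$. Being a cell formula that is true at $w$, it also holds throughout the minimal set $\hat o$. So $k\to\ell$ is in $\Lambda$, and Step~1 applies.

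\head{Step 4: every inner world has a name.} By (L1), it is enough to consider an inner world $u$ of sort $\north$. Let $N:=M_{\rho_{\fm{grid}}}$, and let $C$ be the set of worlds reachable from $u$ in $N$. They are inner worlds satisfying $\rho_{\fm{grid}}$.

Suppose $C$ has no world of sort $o$. By $\fm{loc}$, for each group, the set of sorts of the successors in $N$ of a world in $C$ then depends only on the sort of that world. Together with Step~3, this makes having the same sort a bisimulation on $C$. So the flags in $C$ agree, in $N$, on all formulas. Let $\chi$ be true at $(N,u)$ and witness the quantifier in $\fm{fin}$. In $N_\chi$, the world $u$ keeps an edge to a flag, so all flags in $C$ satisfy $\chi$. Each $\south$-world to which $u$ keeps an edge satisfies $\chi$ as well, and therefore keeps its own $\agb$-edges to flags. This contradicts the choice of $\chi$.

So there is a path in $C$ from $u$ to a world of sort $o$, which has the name $(0,0)$ by (T). Having a name propagates backwards along this path. Indeed, let $R_\agi vv'$ be one of its edges, with $v'\in\nu_{m,n}$. If $\agi=\agb$, then $v\in\nu_{m,n}$. Otherwise, (T) gives $v\in\dia{k,\agi,k'}\nu_{m,n}$, where $k,k'$ are the sorts of $v,v'$. If $k'=k$, then $v\in\nu_{m,n}$ by (C2). If not, then $\fm{loc}$ gives $\agi=\aga$ and $k'=\bar k$ with $k$ a direction, and $\dia{k}\nu_{m,n}$ is one of the sets $\nu_{m',n'}$.

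\head{Step 5: rows, columns and the order.} By (C6), $\dia{\row}\nu_{m,n}=\dia{\south}^m\widehat T_\row$. This set includes $\nu_{m',n'}$ iff $\widehat T_\row$ includes $\nu_{m'-m,n'}$, that is, iff $m'=m$. In the same way, $\dia{\col}\nu_{m,n}$ includes $\nu_{m',n'}$ iff $n'=n$. By Step~4, every element of $\Alg$ is a union of sets $\nu_{m,n}$. Therefore, $\dia{\row}$, $\dia{\col}$ and the formulas $\hat t$ behave on $\Alg$ as they do on unions of cells of $M(\tau)$.

The instances of (C7) with $x=\nu_{n,n}$ now show that $\succ_\tau$ has no greatest element, is transitive, is total and contains all outputs. It is irreflexive by normality. It remains to show that it has no infinite descending chain.

\head{Step 6: well-foundedness.} Let $O$ be the triangle over $(\Int,\succ_\tau)$ in which each of the four sorts has the valuation given by Step~3. For an inner world $v$ of sort $k$ and name $(m,n)$, put $g(v):=(m,n,k)$. Note that $v$ satisfies $\rho_{\fm{tri}}$ in $M$ iff $g(v)$ is a world of $O$. Take such a $v$. Its successors in $M$ that have a sort are as follows.
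\begin{itemize}[itemsep=0.1em]
\item Its $\agb$-successors have the name $(m,n)$, and all ports occur among them.
\item If $k=\row$, its $\aga$-successors have sort $\row$. By (T) and Step~5, their names have the form $(m,n')$. By Step~5 and the last scheme in (C6), every $n'$ occurs. The case $k=\col$ is symmetric.
\item For every other combination of $k$ and a group, $v$ has such successors, and they all have sort $k$, by (L2) and (L3). They all have the name $(m,n)$: this is the first item if the group contains $\agb$, and it follows from (T) and (C2) otherwise.
\end{itemize}
In particular, protected edges from $v$ end in worlds satisfying $\rho_{\fm{tri}}$. So the edges leaving $v$ in $M_{\rho_{\fm{tri}}}$ are exactly its edges in $M$ to worlds satisfying $\rho_{\fm{tri}}$. The three items then show that $g$, restricted to the inner worlds that satisfy $\rho_{\fm{tri}}$, is a bisimulation between $M_{\rho_{\fm{tri}}}$ and $O$.

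Take any $m\succ_\tau n$. There is an inner $\row$-world named $(m,n)$. It satisfies $\fm{mark}$, and hence $\rho_{\fm{tri}}$ and $\fm{wf}$. By invariance, $\fm{sep}$ is true in $O$ at $(m,n,\row)$. By Lemma~\ref{lem:triangle}(i) and (iii), the order is a well-order. So $\tau$ is good.
\end{proof}

By Lemma~\ref{lem:tiling} and Propositions~\ref{pro:there} and~\ref{pro:back}, the formula $\lnot\Theta$ obtained from $e$ is valid iff $e\notin B$. This proves Theorem~\ref{thm:main}(i) and (ii).

\section{Discussion}\label{sec:discussion}

One might suspect that any quantifier over all formulas leads to a paradox. This is not so. If the restricted quantifier can be eliminated, then every formula is equivalent to one in its range, and \eqref{eq:star} holds for free. This happens with quantifiers over action models \cite{Hales} and over arrow update models \cite{AUS}. It also happens with announcements on single-agent epistemic models \cite{APAL}, so the use of two agents cannot be avoided there. What drives Theorem~\ref{thm:paradox} is the ability to say that \emph{some formula tells two given worlds apart}.

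A second reaction is to give up large models. On finite models, every set closed under bisimilarity is definable in $\LA$, so the restricted semantics, being invariant, already satisfies \eqref{eq:star}. Thus, the model checking results of \cite{GV} also apply to every fully arbitrary and invariant interpretation. Stopping at countable models, however, does not help with axiomatisation. Apart from the model it is given, the proof of hardness uses only countable models and their updates, so it applies to interpretations that are defined on countable models alone.

Several ingredients of Section~\ref{sec:complexity} have a history. Describing a grid with quantified announcements goes back to \cite{FvD,AvDF}, and cells with one world for each side are used in \cite{GK}. The class of hubs is a spy point in the sense of \cite{BS}. That an update can destroy the means of distinguishing two worlds is the phenomenon behind the failure of the finite model property \cite{NoFMP}, and the reason for adding memory to \textit{APAL} \cite{APALM}. The passage to $\Pi^1_2$ rests on Lemma~\ref{lem:triangle}, in which the two hypotheses complement each other. Clause \eqref{eq:star} forces the points of a well-order to be separated, while invariance prevents this in an ill-founded order. This is why the truth value of $\fm{wf}$ on the intended models does not depend on which formulas were added to the language.

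\section{Summary and further work}\label{sec:end}

This paper has studied quantifiers over communication that range over all formulas of their own language. No language whose formulas form a set has such a quantifier, be it for partial communication, for public, group or coalition announcements, or for arrow updates. Consequently, the ramified hierarchy is strict at every ordinal. For partial communication and public announcements, every invariant solution has a $\Pi^1_2$-hard validity problem on epistemic models, and the ramified solution meets this bound. So, among the intended meaning of the quantifier, invariance under bisimulation and a complete $\omega$-system, at least one has to be given up.

Some questions are left open. The paradox uses uncountable models, and it would be good to know whether \eqref{eq:star} has a solution with $\Fm=\LA^\ast$ on the class of countable ones. The lower bound has not been proved here for announcements on arbitrary relations, nor for group announcements, coalition announcements or arrow updates. Finally, one can ask which principles hold under all fully arbitrary interpretations, invariant or not, and whether these have a natural finitary axiomatisation.

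\begin{thebibliography}{99}\small

\bibitem{GAL} T.~{\AA}gotnes, P.~Balbiani, H.~van Ditmarsch and P.~Seban. Group announcement logic. \emph{Journal of Applied Logic} 8(1):62--81, 2010.

\bibitem{CAL} T.~{\AA}gotnes and H.~van Ditmarsch. Coalitions and announcements. In \emph{Proceedings of AAMAS 2008}, 673--680.

\bibitem{AvDF} T.~{\AA}gotnes, H.~van Ditmarsch and T.~French. The undecidability of quantified announcements. \emph{Studia Logica} 104(4):597--640, 2016.

\bibitem{APAL} P.~Balbiani, A.~Baltag, H.~van Ditmarsch, A.~Herzig, T.~Hoshi and T.~de Lima. `Knowable' as `known after an announcement'. \emph{The Review of Symbolic Logic} 1(3):305--334, 2008.

\bibitem{BD} P.~Balbiani and H.~van Ditmarsch. A simple proof of the completeness of APAL. \emph{Studies in Logic} 8:65--78, 2015.

\bibitem{APALM} A.~Baltag, A.~\"Ozg\"un and A.~L. Vargas Sandoval. Arbitrary public announcement logic with memory. \emph{Journal of Philosophical Logic} 52:53--110, 2023.

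\bibitem{BL} J.~van Benthem and F.~Liu. Dynamic logic of preference upgrade. \emph{Journal of Applied Non-Classical Logics} 17(2):157--182, 2007.

\bibitem{BS} P.~Blackburn and J.~Seligman. Hybrid languages. \emph{Journal of Logic, Language and Information} 4(3):251--272, 1995.

\bibitem{TBA} H.~van Ditmarsch. To be announced. \emph{Information and Computation} 292, 2023. arXiv:2004.05802.

\bibitem{NoFMP} H.~van Ditmarsch, T.~French and R.~Galimullin. No finite model property for logics of quantified announcements. In \emph{Proceedings of TARK 2021}. arXiv:2106.11498.

\bibitem{DEL} H.~van Ditmarsch, W.~van der Hoek and B.~Kooi. \emph{Dynamic Epistemic Logic}. Springer, 2008.

\bibitem{AAUL} H.~van Ditmarsch, W.~van der Hoek, B.~Kooi and L.~B. Kuijer. Arbitrary arrow update logic. \emph{Artificial Intelligence} 242:80--106, 2017.

\bibitem{AUS} H.~van Ditmarsch, W.~van der Hoek, B.~Kooi and L.~B. Kuijer. Arrow update synthesis. \emph{Information and Computation} 275:104544, 2020.

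\bibitem{FAPAL} H.~van Ditmarsch, W.~van der Hoek and L.~B. Kuijer. Fully arbitrary public announcements. In \emph{Advances in Modal Logic} 11, 252--267, 2016.

\bibitem{FHMV} R.~Fagin, J.~Y. Halpern, Y.~Moses and M.~Y. Vardi. \emph{Reasoning about Knowledge}. MIT Press, 1995.

\bibitem{FvD} T.~French and H.~van Ditmarsch. Undecidability for arbitrary public announcement logic. In \emph{Advances in Modal Logic} 7, 23--42, 2008.

\bibitem{GK} R.~Galimullin and L.~B. Kuijer. Satisfiability of arbitrary public announcement logic with common knowledge is $\Sigma^1_1$-hard. In \emph{Proceedings of TARK 2023}. arXiv:2307.05060.

\bibitem{GV} R.~Galimullin and F.~R. Vel\'azquez-Quesada. (Arbitrary) partial communication. In \emph{Proceedings of AAMAS 2023}.

\bibitem{Hales} J.~Hales. Arbitrary action model logic and action model synthesis. In \emph{Proceedings of LICS 2013}, 253--262.

\bibitem{Harel} D.~Harel. Recurring dominoes: making the highly undecidable highly understandable. \emph{Annals of Discrete Mathematics} 24:51--72, 1985.

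\bibitem{Koenig} J.~K\"onig. \"Uber die Grundlagen der Mengenlehre und das Kontinuumproblem. \emph{Mathematische Annalen} 61:156--160, 1905.

\bibitem{Plaza} J.~A. Plaza. Logics of public communications. In \emph{Proceedings of the 4th International Symposium on Methodologies for Intelligent Systems}, 201--216, 1989.

\bibitem{Roelofsen} F.~Roelofsen. Distributed knowledge. \emph{Journal of Applied Non-Classical Logics} 17(2):255--273, 2007.

\bibitem{Rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{Russell} B.~Russell. Mathematical logic as based on the theory of types. \emph{American Journal of Mathematics} 30(3):222--262, 1908.

\bibitem{VQ} F.~R. Vel\'azquez-Quesada. Communication between agents in dynamic epistemic logic. arXiv:2210.04656, 2022.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:tiling}}

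By the normal form theorem for the analytical hierarchy \cite[Chapter 16]{Rogers}, there are trees $\mathcal{T}^X_e\subseteq\Nat^{<\omega}$, decidable uniformly in $e$ and the oracle $X\subseteq\Nat$, such that $e\in B$ iff $\mathcal{T}^X_e$ has no infinite branch for some $X$. Code finite sequences by natural numbers.

Given $e$, build a non-deterministic Turing machine that starts on square $0$ of a blank two-way tape and never halts. It guesses the bits of $X$ when they are needed and stores them. It goes through all non-empty finite sequences $s$ and decides whether $s\in\mathcal{T}^X_e$. If so, it uses two separate tracks to put a marker $1$ on the square whose position codes the parent of $s$, and a marker $2$ on the square whose position codes $s$. It erases both markers before it goes on.

Use the standard encoding of computations by tilings with a fixed tile at the origin (see, e.g., \cite{Harel}). It gives tiles whose tilings correspond to the infinite runs of the machine: row $m\geq0$ shows the configuration at time $m$, and the rows $m<0$ carry padding. Let $T_1$ and $T_2$ consist of the tiles showing the respective markers. The outputs of a tiling are then the codes of the parent--child pairs of $\mathcal{T}^X_e$, for the guessed $X$.

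To make the system normal, let each tile also carry three signs from $\{-,0,+\}$, meant as those of $m$, $n$ and $m-n$. All three are $0$ on $o$. Across a side where the quantity is unchanged, require the sign to be unchanged. Across a side where it grows by one, allow only $(-,-)$, $(-,0)$, $(0,+)$ and $(+,+)$. This clearly forces the first two signs to be correct. If the third sign is $0$ at $(m,m)$, then it is $+$ at $(m+1,m)$ and $-$ at $(m,m+1)$, and so it is $0$ at $(m+1,m+1)$. Symmetrically, it is $0$ at $(m-1,m-1)$. Thus, it is $0$ on the whole diagonal, and hence correct everywhere. The signs define $T_\row$, $T_\col$ and $T_{\fm{diag}}$. Finally, let each tile carry a bit, unconstrained except that it is $0$ on $T_{\fm{diag}}$, and let $T_{\fm{mark}}$ consist of the tiles with bit $1$.

In a good tiling, the parent--child relation of $\mathcal{T}^X_e$ is included in an order without infinite descending chains, so $e\in B$. Conversely, suppose $\mathcal{T}^X_e$ has no infinite branch. Order the codes of its nodes by ordinal rank in the tree, breaking ties by size, and put the infinitely many other integers above them in order type $\omega$. This is a well-order of $\Int$ without greatest element in which parents lie above their children. Take the tiling for a run that guesses $X$, and set the bits according to this order. The result is good. \qed

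\subsection*{Proof of the upper bound in Theorem~\ref{thm:main}(iii)}

Work with the ramified interpretation, over all models or over the epistemic ones. Take $\varphi\in\LA^\ast$. The claim is that $\varphi$ is satisfiable iff
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
\text{there are a countable $(M,w)$ and a countable $\gamma$ closing $M$ such that $(M,w)\Vdash\varphi^\gamma$.}
\end{equation}
By Lemma~\ref{lem:close}, \eqref{eq:dagger} implies satisfiability.

\head{A countable model.} Suppose $(M,w)\Vdash\varphi$ and let $\gamma$ close $M$, so that $(M,w)\Vdash\varphi^\gamma$. For $J\subseteq\gamma+1$, let $\Fm^J$ consist of the formulas in $\Fm_{\gamma+1}$ whose indices all lie in $J$. A \emph{history} $h$ over $\Fm^J$ is a finite sequence of updates with formulas in $\Fm^J$, and $M_h$ is its result. Choose countable sets $U\subseteq W$ and $J\subseteq\gamma+1$, with $w\in U$ and $\gamma\in J$, such that the following hold for all histories $h$ over $\Fm^J$, all $u\in U$ and all $\psi\in\Fm^J$.
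\begin{enumerate}
\item If $\psi=\DG\psi'$ is false at $(M_h,u)$, then some world witnessing this is in $U$.
\item If $\psi$ starts with a quantifier of index $\alpha$ and is false at $(M_h,u)$, then some formula witnessing this is in $\Fm_\alpha\cap\Fm^J$.
\item The formula $\psi$ has the same extension in $M_h$ as some formula in $\Fm_\gamma\cap\Fm^J$.
\end{enumerate}
Such sets are obtained in $\omega$ rounds, each of which adds countably many worlds and indices. The formulas needed for (iii) exist because $\gamma$ closes $M$.

Let $\pi$ be the order isomorphism from $J$ onto a countable ordinal, and apply it to formulas by renaming indices. It maps $\Fm^J$ onto $\Fm_{\pi(\gamma)+1}$ and, for $\alpha\in J$, it maps $\Fm_\alpha\cap\Fm^J$ onto $\Fm_{\pi(\alpha)}$. Write $N|U$ for the restriction of a model $N$ to $U$. Then, for all $h$, $u$ and $\psi$ as above,
\[
  (M_h,u)\Vdash\psi \quad\text{iff}\quad (M_h|U,u)\Vdash\pi(\psi).
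\]
This is proved by induction on $\psi$. The case of $\DG$ uses (i). For updates and quantifiers, the inductive hypothesis for $\chi$ shows that updating $M_h$ with $\chi$ and then restricting to $U$ gives the same model as updating $M_h|U$ with $\pi(\chi)$. The case of quantifiers also uses (ii).

It follows that the $\pi(\gamma)$-descendants of $M|U$ are exactly the models $M_h|U$. By (iii), $\pi(\gamma)$ closes $M|U$. Moreover, $\varphi^{\pi(\gamma)}=\pi(\varphi^\gamma)$ is true at $(M|U,w)$, and $M|U$ is epistemic if $M$ is. This gives \eqref{eq:dagger}.

\head{Counting quantifiers.} Condition \eqref{eq:dagger} holds iff there are sets of natural numbers that code
\begin{itemize}[itemsep=0.1em]
\item a pointed model $(M,w)$ of the required kind,
\item a well-order with a greatest element $\gamma$, whose elements serve as indices, and
\item a table of triples $(h,u,\psi)$, with $h$ a history over $\Fm_{\gamma+1}$, $u$ a world and $\psi\in\Fm_{\gamma+1}$,
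\end{itemize}
such that the table obeys the truth clauses, shows that $\gamma$ closes $M$, and makes $\varphi^\gamma$ true at $w$ after the empty history. Here, the relations after a history are computed from $M$ and the entries of the table. By induction on formulas, a table that obeys the truth clauses is the correct one. Being a well-order is a $\Pi^1_1$ condition, and all the other conditions are arithmetical. So satisfiability is $\Sigma^1_2$, and validity is $\Pi^1_2$. \qed

\end{document}
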